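\documentclass[12pt]{article}
\usepackage{fullpage,float,amsmath,amssymb,amsthm,bm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\iniT}{\mathsf{T}}
\newcommand{\iniU}{\mathsf{U}}
\newcommand{\brem}{\mathbin{\mathrm{rem}}}
\newcommand{\bdiv}{\mathbin{\mathrm{div}}}
\newcommand{\softO}{\tilde{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Lifting lexicographic Gr\"obner bases in two variables by squaring}
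\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Schost and St-Pierre showed how to lift the lexicographic Gr\"obner
  basis of a zero-dimensional bivariate ideal $\mm$-adically, doubling
  the precision at each step. We give a short proof of their theorem,
  with a slightly better cost bound. The squares of the elements of an
  approximate basis belong to the ideal at twice the precision. Linear
  algebra on the monomials they leave unreduced then gives the next
  approximation.
\end{abstract}

\noindent\textbf{Keywords.} \textit{Gr\"obner bases, $\mm$-adic lifting,
multiplication matrices}

\section{Introduction}

Newton iteration refines a simple root of a polynomial system, but in
its usual form it fails at a multiple one. Schost and
St-Pierre~\cite{ScSt23} proved that in two variables, one can still
refine a Gr\"obner basis that describes such roots together with their
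local structure, with quadratic convergence and at a small polynomial
cost. The purpose of this paper is to give an elementary proof of their
result.

\paragraph{The problem and the main result}
Let $\A$ be a domain with fraction field $\K$, and let $J\subset\K[x,y]$
be generated by $f_1,\dots,f_t\in\A[x,y]$. We are interested in an
intersection $I$ of zero-dimensional primary components of $J$. As
in~\cite[Section~6.2]{ScSt23}, this means that $I$ has dimension zero
and that
\begin{equation}\label{eq:comp}
  I+I'=\langle 1\rangle \quad\text{and}\quad II'=J
  \qquad\text{for some ideal } I'.
\end{equation}
In other words, the components are isolated.\footnote{Embedded
components cannot be allowed. For any $c$, $\langle y-cx,x^2\rangle$ is
such a component of $\langle x^2,xy\rangle$, and $c$ modulo a prime $p$
does not determine $c$ modulo $p^2$.}

Write $\G=(g_0,\dots,g_s)$ for the reduced Gr\"obner basis of $I$, for
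the lexicographic order with $y\succ x$, and
\[
  \bm E=(x^{m_j}y^{n_j})_{0\le j\le s},\qquad
  0=m_0<\dots<m_s,\qquad n_0>\dots>n_s=0,
\]
for its initial terms. The set $\iniT$ of monomials outside
$\langle\bm E\rangle$ has $\delta=\dim_\K\K[x,y]/I\ge1$ elements.

Fix a maximal ideal $\mm$ of $\A$ and set $\kk=\A/\mm$. An element $c$
of the localization $\A_\mm$ has an image $c\brem\mm^K$ in $\A/\mm^K$;
we use the same notation for polynomials and families of polynomials.

\begin{definition}[\cite{ScSt23}]
  The ideal $\mm$ is \textbf{good} if $\G$ has coefficients in $\A_\mm$
  and, in $\kk[x,y]$, $\langle\G\brem\mm\rangle$ is an intersection of
  primary components of $\langle f_1\brem\mm,\dots,f_t\brem\mm\rangle$,
  in the sense of~\eqref{eq:comp}.
\end{definition}

\begin{example}\label{ex:running}
  Take $\A=\Z$, $f_1=2y^2-3y+x+1$ and $f_2=x^2$. There are two double
  roots, $(0,\frac12)$ and $(0,1)$. The component at the first one has
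  basis $\G=(y-x-\frac12,\,x^2)$. The ideal $\mm=\langle5\rangle$ is
  good, and $\G\brem\mm=(y-x+2,\,x^2)$.
\end{example}

Below, $\softO$ hides polylogarithmic factors, $\omega$ is an admissible
exponent for matrix multiplication, and $T_{2^i}$ bounds the time needed
to reduce one coefficient of $f_1,\dots,f_t$ modulo~$\mm^{2^i}$.

\begin{theorem}\label{thm:main}
  Suppose that $f_1,\dots,f_t$ have degree at most $d$ and that $\mm$ is
  good, and let $K=2^k$. From $f_1,\dots,f_t$ and $\G\brem\mm$, one can
  compute $\G\brem\mm^K$ using, for each $i=1,\dots,k$:
  \begin{itemize}
  \item a number of operations in $\A/\mm^{2^i}$ which is in
    \begin{equation}\label{eq:new}
      \softO\big(\delta^\omega+\delta n_0m_s
        +t(d^2+dn_0m_s+\delta^{\omega-1})\big),
    \end{equation}
    and in particular in
    \begin{equation}\label{eq:old}
      \softO\big(s^2n_0m_s+t\delta(d^2+dm_s+s\delta+\delta^{\omega-1})\big);
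    \end{equation}
  \item one reduction modulo $\mm^{2^i}$ of each coefficient of
    $f_1,\dots,f_t$, that is, $O(td^2T_{2^i})$ steps.
  \end{itemize}
\end{theorem}

With the bound~\eqref{eq:old}, this is the main theorem
of~\cite{ScSt23}. The sharper estimate given there for the
$\langle x,y\rangle$-primary component is recovered in
Remark~\ref{rem:punctual}.

\paragraph{Previous lifting algorithms}
For simple roots, $p$-adic lifting of Gr\"obner bases goes back to
Trinks~\cite{Trinks84}; see~\cite{LMS13} for its cost in two variables.
Winkler~\cite{Winkler88} and Arnold~\cite{Arnold03} allow multiple
roots, but gain one $p$-adic digit per step. Berthomieu and
Mohr~\cite{BeMo24} combine Hensel lifting with a change of monomial
order; their method takes as input a Gr\"obner basis for another order
at each precision.

\paragraph{Newton iteration on a Gr\"obner cell}
The only proof of~\eqref{eq:old} that we know of is the original one, on
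which the later work~\cite{ScSt23b,ScSt24} builds. It uses Lazard's
structure theorem~\cite{Lazard85} and Conca and Valla's parametrization
of the ideals with initial terms $\bm E$~\cite{CoVa08}, together with
algorithms to convert between bases and parameters. Following
Hauenstein, Mourrain and Szanto~\cite{HaMoSz17}, it exhibits the
parameters of $I$ as a simple root of an auxiliary system, to which
Newton iteration is applied. The cost is controlled by a fast normal
form algorithm, which relies on a paving by rectangles, a mixed radix
representation and a dedicated multiplication algorithm.

\paragraph{Our contribution}
We use none of these constructions. If $\tilde g$ agrees with $g\in\G$
modulo $\mm^\kappa$, then $(\tilde g-g)^2$ vanishes modulo
$\mm^{2\kappa}$, so at that precision $\tilde g^2$ is a multiple of $g$.
Squaring the current approximation thus gives elements of the ideal at
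the next precision. Their initial terms leave only $4\delta$ monomials
unreduced. We find all elements of the ideal supported on these
monomials by linear algebra, and the new approximation is among them.

The other ingredients are known, and we prove the forms we need. The
identity $I=J+I^2$ is behind the multiplicity one statement
in~\cite[Section~6.2]{ScSt23}, and isolating a component by adding
powers to $J$ is classical in primary decomposition.
Proposition~\ref{prop:closure} is the usual proof of Mourrain's
commutation criterion for border bases~\cite{Mourrain99,KeKrRo05},
carried out in a quotient. The recurrence in Proposition~\ref{prop:XY}
is that of the FGLM algorithm~\cite{FGLM93}. Krylov spaces are computed
by Keller-Gehrig's method~\cite{Keller85}, one variable at a time as
in~\cite{NeSc20}.

\paragraph{Leitfaden}
Section~\ref{sec:squares} establishes the properties of the squares.
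Section~\ref{sec:reduction} derives from them two matrices $X,Y$ of size
$4\delta$, and Section~\ref{sec:closure} describes the ideal in terms of
such matrices. Section~\ref{sec:lifting} gives the lifting algorithm and
proves Theorem~\ref{thm:main}.

\paragraph{Computational model}
As in~\cite{ScSt23}, unit cost is assigned to ring operations,
invertibility tests, inversions of units, and the choice of a lift of a
residue class. We rely on two standard facts.
\begin{itemize}
\item Over any commutative ring, univariate polynomials of degree at
  most $n$ can be multiplied, or divided with remainder if the divisor
  is monic, in $\softO(n)$ operations. Bivariate polynomials of partial
  degrees less than $m$ and $n$ can be multiplied in $\softO(mn)$
  operations~\cite[Chapters~8 and~9]{GaGe13}.
\item Over a field, a maximal independent family of columns of an
  $a\times c$ matrix can be found in $\softO(a^{\omega-1}(a+c))$
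  operations~\cite{IbMoHu82,JePeSt13}. An invertible matrix of size $a$
  can be inverted in $\softO(a^\omega)$ operations~\cite{BuHo74}, and
  the same elimination works over a local ring, with units as pivots.
\end{itemize}

\paragraph{Notation}
If $\mathsf S$ is a set of monomials and $R$ a ring,
$R[x,y]_{\mathsf S}$ is the free $R$-module with basis $\mathsf S$; its
elements are identified with column vectors. The symbols
$\mathrm{div}$ and $\mathrm{rem}$ also denote quotient and remainder by
a monic polynomial of $R[x]$. On $R[x,y]$, they act on the coefficient
of each power of $y$.

\section{Squaring an approximate basis}\label{sec:squares}

In this section, we show that the precision can be doubled by squaring.
From now on, we fix $\kappa\ge1$ and work over $R=\A/\mm^{2\kappa}$, a
local ring with residue field $\kk$. We set
\[
  f'_i=f_i\brem\mm^{2\kappa},\qquad g'_j=g_j\brem\mm^{2\kappa},\qquad
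  I_R=\langle g'_0,\dots,g'_s\rangle\subset R[x,y].
\]
A bar denotes reduction modulo $\mm$, and we write
$\bar I=\langle\bar g_0,\dots,\bar g_s\rangle$ and
$\bar J=\langle\bar f_1,\dots,\bar f_t\rangle$.

\begin{lemma}\label{lem:free}
  We have $R[x,y]=I_R\oplus R[x,y]_\iniT$ and
  $\kk[x,y]=\bar I\oplus\kk[x,y]_\iniT$. The image in $R[x,y]$ of any
  element of $I\cap\A[x,y]$, such as $f_i$, lies in $I_R$.
\end{lemma}
\begin{proof}
  Let $I_\mm$ be the ideal generated by $\G$ in $\A_\mm[x,y]$. Division
  by $\G$ introduces no denominator, so
  $\A_\mm[x,y]=I_\mm+\A_\mm[x,y]_\iniT$. Since
  $I\cap\K[x,y]_\iniT=0$, this sum is direct and
  $I\cap\A_\mm[x,y]=I_\mm$. It remains to reduce this direct sum of
  $\A_\mm$-modules modulo $\mm^{2\kappa}$ and modulo $\mm$.
\end{proof}

In particular, all elements of $\bar I$ have remainder zero through
division by $\G\brem\mm$, so this family is a Gr\"obner basis.

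Suppose that we know $\G\brem\mm^\kappa$. Lifting its non-leading
coefficients arbitrarily, we obtain
$\tilde g_j\in x^{m_j}y^{n_j}+R[x,y]_\iniT$, congruent to $g'_j$ modulo
$\mm^\kappa$. We define
\[
  q_j=\tilde g_j^{\,2}\quad(0\le j\le s),\qquad
  H=\langle q_0,\dots,q_s\rangle\subset R[x,y].
\]

\begin{proposition}\label{prop:squares}
  The ideal $\langle f'_1,\dots,f'_t\rangle+H$ is contained in $I_R$,
  and its image in $\kk[x,y]$ is $\bar I$.
\end{proposition}
\begin{proof}
  We have $(\tilde g_j-g'_j)^2=0$ in $R[x,y]$, so
  $q_j=g'_j(2\tilde g_j-g'_j)$ is in $I_R$. With Lemma~\ref{lem:free},
  this proves the first claim, and shows that the image is contained in
  $\bar I$.

  Since $\mm$ is good, we can write $1=u+u'$, with $u\in\bar I$ and
  $u'\bar I\subset\bar J$. Any $g\in\bar I$ then satisfies
  $g\equiv gu\equiv\dots\equiv gu^{s+2}$ modulo $\bar J$. Now, $u$ is a
  combination of the $s+1$ polynomials $\bar g_j$, so each term in the
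  expansion of $u^{s+2}$ is divisible by some $\bar g_j^2=\bar q_j$.
  Hence $g$ is in $\bar J+\langle\bar q_0,\dots,\bar q_s\rangle$.
\end{proof}

The following consequence is needed only to compare~\eqref{eq:new}
with~\eqref{eq:old}.

\begin{corollary}\label{cor:height}
  The inequality $n_0\le d$ holds.
\end{corollary}
\begin{proof}
  Consider the $\kk[x]$-module
  $M=\kk[x,y]/(\bar I+\sum_{b<d}\kk[x]y^b)$, and let $\pi\in\kk[x]$ be
  irreducible. The image of $\bar I$ in $(\kk[x]/\langle\pi\rangle)[y]$
  is nonzero, since $\bar g_0$ is monic in $y$; let $h$ be its monic
  generator. If some $\bar f_i$ has a nonzero image, then $h$ divides
  it. Otherwise, Proposition~\ref{prop:squares} gives
  $h\in\langle h^2\rangle$, so $h=1$. In both cases $\deg(h)\le d$, and
  therefore $M=\pi M$.

  Applying this to the irreducible factors of $\bar g_s\in\kk[x]$, we
  get $M=\bar g_sM=0$. Thus $\bar I$ contains a polynomial with initial
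  term $y^d$, and $y^{n_0}$ divides $y^d$.
\end{proof}

\section{Reduction modulo the squares}\label{sec:reduction}

We now describe division by $q_0,\dots,q_s$, and use it to build
matrices that imitate multiplication by $x$ and $y$ modulo $H$. We never
assume that the $q_j$ form a Gr\"obner basis.

\subsection{Long division}

The initial term of $q_j$ is $x^{2m_j}y^{2n_j}$. Let $\iniU$ be the set
of monomials divisible by none of these terms, and let $V=R[x,y]_\iniU$.
A monomial $x^ay^b$ is in $\iniU$ if and only if
$x^{\lfloor a/2\rfloor}y^{\lfloor b/2\rfloor}$ is in $\iniT$. Since the
proper divisors of the elements of $\bm E$ are in $\iniT$, we deduce
\[
  |\iniU|=4\delta,\qquad \iniT\subset\iniU,\qquad \bm E\subset\iniU-\iniT.
\]
All $q_j$ have degree at most $2m_s$ in $x$. The coefficient
$L_j\in R[x]$ of $y^{2n_j}$ in $q_j$ is monic of degree $2m_j$, and
$q_s=L_s$. We divide one power of $y$ at a time.

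\begin{algorithm}[H]
  \caption{\textsc{Reduction}$(p)$}
  \begin{algorithmic}[1]
    \Require $p$ in $R[x,y]$
    \Ensure an element of $V$ congruent to $p$ modulo $H$
    \State $p\gets p\brem q_s$
    \For{$b=\deg(p,y),\dots,0$}
      \State $j\gets$ the least index such that $2n_j\le b$
      \State $c\gets(\text{coefficient of $y^b$ in $p$})\bdiv L_j$
      \State $p\gets(p-c\,y^{b-2n_j}q_j)\brem q_s$
    \EndFor
    \State \Return $p$
  \end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:reduction}
  Algorithm \textsc{Reduction} is correct. If $\deg(p,x)<D$ and
  $\deg(p,y)<e$, it uses $\softO(e(D+n_0m_s))$ operations in $R$.
\end{lemma}
\begin{proof}
  The class of $p$ modulo $H$ never changes. For $b$ and $j$ as in the
  loop, $x^ay^b$ is in $\iniU$ exactly when $a<2m_j$. The pass of index
  $b$ replaces the coefficient of $y^b$ by its remainder modulo $L_j$
  and leaves those of higher powers of $y$ untouched, so the output is
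  in~$V$.

  The first line costs $\softO(eD)$. Each of the at most $e$ passes
  updates at most $2n_0+1$ coefficients in $R[x]$, using arithmetic in
  degree $O(m_s)$.
\end{proof}

\subsection{Formal multiplication matrices}

We say that two endomorphisms $X,Y$ of $V$ are \emph{formal
multiplication matrices} if, for all $\mu$ in $\iniU$,
\begin{equation}\label{eq:formal}
  X\mu=x\mu\ \text{ whenever } x\mu\in\iniU,\qquad
  Y\mu=y\mu\ \text{ whenever } y\mu\in\iniU.
\end{equation}
Their \emph{border polynomials} are the polynomials $x\mu-X\mu$ and
$y\mu-Y\mu$, for $\mu$ in $\iniU$.

\begin{proposition}\label{prop:XY}
  Using $\softO(\delta n_0m_s)$ operations in $R$, one can compute
  formal multiplication matrices $X,Y$ whose border polynomials generate
  $H$.
\end{proposition}
\begin{proof}
  We have to define the columns not prescribed by~\eqref{eq:formal}. If
  $y\mu\notin\iniU$, set $Y\mu=\textsc{Reduction}(y\mu)$. These
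  monomials $y\mu$ are the $x^ay^{h_a}$, for $0\le a<2m_s$, where
  $h_a\ge1$ is the number of monomials of $x$-degree $a$ in $\iniU$.
  Since $\sum_a h_a=4\delta$, Lemma~\ref{lem:reduction} gives a total
  cost of $\softO(\delta n_0m_s)$.

  For each $b<2n_0$, there is one $\mu\in\iniU$ of $y$-degree $b$ with
  $x\mu\notin\iniU$. For $b=0$, it is $\mu=x^{2m_s-1}$, and we set
  $X\mu=x\mu-q_s$. For $b=1,2,\dots$ in this order, we set
  $X\mu=Y(X(\mu/y))$. All but $2m_s$ columns of $Y$ are unit vectors, so
  applying $Y$ to a vector takes $O(\delta m_s)$ operations. Hence $X$
  is obtained in $O(\delta n_0m_s)$ operations.

  By linearity, $Yv\equiv yv$ modulo $H$ for all $v\in V$. By induction
  on the $y$-degree, it follows that $X\mu\equiv x\mu$ for all
  $\mu\in\iniU$. Thus the border polynomials are in $H$.

  Conversely, $q_s$ is a border polynomial. For $j<s$, the monomial
  $\mu=x^{2m_j}y^{2n_j-1}$ is in $\iniU$, and $y\mu$ is the initial term
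  of $q_j$. On input $y\mu$, the first pass of \textsc{Reduction}
  subtracts $q_j$, and the later ones use indices greater than $j$, so
  \[
    y\mu-Y\mu\in q_j+\langle q_{j+1},\dots,q_s\rangle.
  \]
  By decreasing induction, all $q_j$ are in the ideal generated by the
  border polynomials.
\end{proof}

\section{From multiplication matrices to the ideal}\label{sec:closure}

The matrices $X$ and $Y$ need not commute. The next proposition shows
that this is harmless, provided we treat the columns of $XY-YX$ as
further equations. It holds over any commutative ring $S$; we will use
it over both $R$ and $\kk$.

\begin{proposition}\label{prop:closure}
  Let $X,Y$ be formal multiplication matrices on $V=S[x,y]_\iniU$, and
  let $r_1,\dots,r_t$ be in $V$. Let $\ia$ be the ideal generated by the
  $r_i$ and the border polynomials, and let $W_0\subset V$ be spanned by
  the $r_i$ and the columns of $XY-YX$. Then, for any $N\ge|\iniU|$,
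  \[
    \ia\cap V=\sum_{0\le a,b<N}Y^bX^aW_0.
  \]
\end{proposition}
\begin{proof}
  By the Cayley--Hamilton theorem, the right-hand side equals
  $W=\sum_{a,b\ge0}Y^bX^aW_0$. For $v\in V$, we have $Xv\equiv xv$ and
  $Yv\equiv yv$ modulo $\ia$. Hence $\ia\cap V$ contains $W_0$ and is
  stable under $X$ and $Y$, so it contains $W$.

  The module $W$ is clearly stable under $Y$. It is stable under $X$ as
  well: for $w\in X^aW_0$, we have $Xw\in W$, and the identity
  \[
    XY^{b+1}w=Y(XY^bw)+(XY-YX)Y^bw
  \]
  shows by induction that $XY^bw$ is in $W$ for all $b$. The maps
  induced by $X$ and $Y$ on $V/W$ commute, so they make it an
  $S[x,y]$-module.

  Let $\varphi:S[x,y]\to V/W$ be the $S[x,y]$-linear map that sends $1$
  to $1+W$. Since $\iniU$ contains the divisors of its elements,
  \eqref{eq:formal} gives $\varphi(\mu)=\mu+W$ for $\mu\in\iniU$, and
  thus $\varphi(v)=v+W$ for all $v\in V$. It follows that $\varphi$
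  vanishes at the $r_i$ and at the border polynomials, and therefore on
  $\ia$. For $v\in\ia\cap V$, we get $v+W=\varphi(v)=0$, that is,
  $v\in W$.
\end{proof}

\section{The lifting algorithm}\label{sec:lifting}

We can now describe one lifting step. For a matrix $B$ over $R$,
$\textsc{Select}(B)$ returns a family of columns of $B$ whose reductions
modulo $\mm$ form a basis of the column space of $\bar B$. Finding them
is a computation over $\kk$; we perform it on representatives in $R$,
where an element reduces to zero if and only if it is not a unit.

\begin{algorithm}[H]
  \caption{\textsc{LiftBySquaring}$((f'_1,\dots,f'_t),\G\brem\mm^\kappa)$}
  \begin{algorithmic}[1]
    \Require $f'_1,\dots,f'_t$ in $R[x,y]$, and $\G\brem\mm^\kappa$
    \Ensure $\G\brem\mm^{2\kappa}$
    \State lift $\G\brem\mm^\kappa$ to $\tilde g_0,\dots,\tilde g_s$ and
      set $q_j\gets\tilde g_j^{\,2}$ for all $j$\label{st:square}
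    \State compute $X,Y$ as in Proposition~\ref{prop:XY}\label{st:XY}
    \State $r_i\gets\textsc{Reduction}(f'_i)$ for $i=1,\dots,t$\label{st:red}
    \State $B\gets\textsc{Select}([\,r_1\ \cdots\ r_t\mid XY-YX\,])$\label{st:init}
    \For{$Z=X$, then $Z=Y$}
      \For{$e=0,\dots,\ell-1$} \Comment{$\ell=\lceil\log_2(4\delta)\rceil$}
        \State $B\gets\textsc{Select}([\,B\mid Z^{2^e}B\,])$
      \EndFor
    \EndFor
    \State $B_1\gets$ the rows of $B$ indexed by $\iniU-\iniT$
    \State \Return the columns of $BB_1^{-1}$ indexed by $\bm E$
  \end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:correct}
  If $\mm$ is good, then $B_1$ is invertible and Algorithm
  \textsc{LiftBySquaring} returns $\G\brem\mm^{2\kappa}$.
\end{proposition}
\begin{proof}
  Define $\ia$ and $W_0$ from $X,Y,r_1,\dots,r_t$ as in
  Proposition~\ref{prop:closure}. By Lemma~\ref{lem:reduction} and
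  Proposition~\ref{prop:XY}, $\ia=\langle f'_1,\dots,f'_t\rangle+H$. By
  Proposition~\ref{prop:squares}, this ideal is contained in $I_R$ and
  reduces to $\bar I$ modulo $\mm$.

  Every column of the final matrix $B$ has the form $Y^bX^aw$, with
  $w\in W_0$. Proposition~\ref{prop:closure}, applied over $R$, shows
  that these columns are in $I_R$.

  Next, consider the column space $C$ of $\bar B$. It starts as
  $\bar W_0$. One pass in the inner loop replaces it by
  $C+\bar Z^{2^e}C$, so the whole inner loop replaces it by
  $\sum_{a<2^\ell}\bar Z^aC$. At the end, the columns of $\bar B$ are
  thus a basis of
  \[
    \sum_{0\le a,b<2^\ell}\bar Y^b\bar X^a\bar W_0=\bar I\cap\kk[x,y]_\iniU,
  \]
  where the equality is Proposition~\ref{prop:closure} over $\kk$. By
  Lemma~\ref{lem:free}, this space is a complement of $\kk[x,y]_\iniT$
  in $\kk[x,y]_\iniU$. Hence $\bar B_1$ is square and invertible, and so
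  is $B_1$, since $R$ is local.

  The columns of $BB_1^{-1}$ are indexed by $\iniU-\iniT$, and the
  column of index $\mu$ belongs to both $I_R$ and $\mu+R[x,y]_\iniT$. By
  Lemma~\ref{lem:free}, only one polynomial does. For
  $\mu=x^{m_j}y^{n_j}$, this polynomial is $g'_j$.
\end{proof}

\begin{proposition}\label{prop:cost}
  The number of operations in $R$ used by Algorithm
  \textsc{LiftBySquaring} satisfies the bound~\eqref{eq:new}.
\end{proposition}
\begin{proof}
  Step~\ref{st:square} costs $\softO(sn_0m_s)$, with $s\le\delta$, and
  Step~\ref{st:XY} costs $\softO(\delta n_0m_s)$. By
  Lemma~\ref{lem:reduction}, Step~\ref{st:red} costs
  $\softO(t(d^2+dn_0m_s))$. The matrix at Step~\ref{st:init} has size
  $4\delta\times(t+4\delta)$, so this step costs
  $\softO(\delta^\omega+t\delta^{\omega-1})$. Computing the $Z^{2^e}$ by
  repeated squaring, what remains is $O(\ell)$ products and selections,
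  and one inversion, all in size $O(\delta)$. This takes
  $\softO(\delta^\omega)$ operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For $i=1,\dots,k$, reduce the coefficients of $f_1,\dots,f_t$ modulo
  $\mm^{2^i}$ and call \textsc{LiftBySquaring} with $\kappa=2^{i-1}$.
  Propositions~\ref{prop:correct} and~\ref{prop:cost} give correctness
  and the bound~\eqref{eq:new}. We have $n_0\le\delta$, and $n_0\le d$
  by Corollary~\ref{cor:height}, so both $dn_0m_s$ and $\delta n_0m_s$
  are at most $\delta dm_s$. Hence \eqref{eq:new} is contained in
  $\softO(t\delta(d^2+dm_s+\delta^{\omega-1}))$, and thus
  in~\eqref{eq:old}.
\end{proof}

\begin{remark}\label{rem:punctual}
  Suppose that $I$ is $\langle x,y\rangle$-primary, so that it contains
  $g_s=x^{m_s}$ and $y^\delta$. We may then truncate the $f_i$ modulo
  these two monomials, and append both monomials to the input. Indeed,
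  they are in $I_R$ by Lemma~\ref{lem:free}, so the conclusion of
  Proposition~\ref{prop:squares} still holds, and
  Proposition~\ref{prop:correct} uses nothing else about the $f_i$. Each
  lifting step now takes $t\delta m_s$ coefficient reductions and
  $\softO(\delta^\omega+t(\delta n_0m_s+\delta^{\omega-1}))$ operations.
  This is within the bound
  $\softO(s^2n_0m_s+t\delta^2(m_s+\delta^{\omega-2}))$ stated
  in~\cite{ScSt23} for this case.
\end{remark}

\begin{example}
  We lift Example~\ref{ex:running} to $R=\Z/25\Z$. With
  $q_0=(y-x+2)^2$ and $q_1=x^4$, the set $\iniU$ consists of the
  monomials $x^ay^b$ with $a<4$ and $b<2$, and
  \[
    r_1=f_1-2q_0=4xy-11y-2x^2+9x-7,\qquad r_2=x^2.
  \]
  We can take $B=[\,r_1\ \ Xr_1\ \ X^2r_1\ \ X^3r_1\ \ r_2\ \ Xr_2\,]$.
  The last four columns span the multiples of $x^2$ in $V$. Modulo
  these, $Xr_1\equiv-11xy-7x$, and eliminating $xy$ gives
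  \[
    11r_1+4Xr_1\equiv-121y+71x-77=4(y-x+12).
  \]
  The output is $(y-x+12,\,x^2)$, and $12$ is indeed $-\frac12$ modulo
  $25$.
\end{example}

\section{Conclusion}

Lemma~\ref{lem:free} and Proposition~\ref{prop:squares} depend neither
on the monomial order nor on the number of variables. In $n$ variables,
the squares leave $2^n\delta$ monomials unreduced. On the other hand,
the estimates of Section~\ref{sec:reduction} are specific to the
bivariate lexicographic order, and we have not studied the cost of
building formal multiplication matrices in other settings.

\end{document}
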